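# Nori Motives of Bounded Dimension and the Lefschetz Standard Conjecture

Claude

*Autonomous unpublished manuscript*

# Chapter 0. Introduction

**Abstract.** J. Ayoub and L. Barbieri-Viale showed that the category which M. Nori's construction produces from curves alone is a full subcategory of effective Nori motives, stable under subquotients. We study the same comparison for varieties of dimension at most $n$. On motives of weights $\geq -n$, which include the mixed motives of projective pairs, its validity for all $n$ turns out to be equivalent to the Lefschetz standard conjecture.

For $n=2,3$ we also prove, unconditionally, that the motives obtained from the middle homology of smooth projective $n$-folds are A. Grothendieck's homological motives. This determines which relations between their periods can be derived without raising the dimension.

## 0.1 Main results

Let $\mathcal M^{\mathrm{eff}}$ be Nori's category of effective homological motives with rational coefficients. It is built from the groups $H_i(X,Y)$ of all pairs of varieties. Allowing only degrees $i\leq n$ gives a category $\mathcal M'_n$. Requiring in addition $\dim X\leq n$ gives a category $\mathcal M''_n$. There are faithful exact functors
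$$\mathcal M''_n\longrightarrow \mathcal M'_n\longrightarrow \mathcal M^{\mathrm{eff}}.$$

The *comparison problem* asks whether they are embeddings, that is, fully faithful with image stable under subquotients. This is known for $n\leq 1$ by [ABV15]. Write $B(n)$ for the Lefschetz standard conjecture in degree $n$ (Definition 1.3.1). It holds for $n\leq1$.

**Theorem 4.2.1.** *Work over $\mathbb C$ and assume $B(j)$ for $j\leq n-2$, which is automatic if $n\leq 3$. The following are equivalent:*

*(a) $B(n)$ holds.*

*(b) The functor $\mathcal M''_n\to\mathcal M^{\mathrm{eff}}$ is an embedding on the motives of weights $\geq -n$.*

*(c) The functor $\mathcal M''_n\to\mathcal M'_n$ is an embedding on the subquotients of the $H_n(X)$, for $X$ smooth projective of pure dimension $n$.*

So a positive answer to the comparison problem for $n=2$ would already prove the Lefschetz standard conjecture for all threefolds. The link to algebraic cycles is the following description, which is unconditional for surfaces and threefolds.

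**Theorem 3.2.2.** *Assume $B(j)$ for $j\leq n-2$. Let $X$ and $X'$ be smooth projective of pure dimension $n$. The morphisms $H_n(X)\to H_n(X')$ in $\mathcal M''_n$ are exactly the maps induced by algebraic correspondences. The subobjects of $H_n(X)$ are exactly the images of idempotent maps of this kind.*

It has a concrete meaning for periods.

**Theorem 4.3.4 (a).** *A linear relation between the middle-degree periods of a smooth projective surface or threefold follows from functoriality and Stokes' formula without raising the dimension if and only if it is induced by algebraic self-correspondences.*

These results fall short of an unconditional solution of the comparison problem. They identify its part in weights $\geq -n$ with a conjecture that we do not prove. We do not obtain the comparison in weights $<-n$, even assuming that conjecture.

## 0.2 Historical overview

Nori's definition of motives involves no algebraic cycles: it uses only morphisms of pairs and boundary maps. The standard reference is the book [HM17] of A. Huber and S. Müller-Stach. It also relates these motives to the period conjecture of M. Kontsevich and D. Zagier [KZ01].

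Bounded versions of the construction were studied by Ayoub and Barbieri-Viale [ABV15], whose notation we adapt. For $n=1$ they identified them with P. Deligne's 1-motives. Huber and G. Wüstholz [HW22] then proved the corresponding case of the period conjecture. We know of no comparison theorem for $n\geq 2$.

For the unbounded, non-effective category $\mathcal M$, D. Arapura [Ara13] showed that the pure objects are Y. André's motives [And96]. Their morphisms are motivated cycles, so the inverse of the Lefschetz isomorphism is a morphism there whether or not it is algebraic. Theorem 3.2.2 shows that a bound on the dimension restores algebraicity. A related reformulation of $B(n)$, through families of cycles over bases of small dimension, is due to F. Charles [Cha13].

## 0.3 Summary of the proof

A diagram category is controlled by the endomorphisms of homology that commute with all edges of its quiver. We call them *operators*. Comparing two such categories amounts to extending operators from a small quiver to a large one.

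**Strategy 0.3.1.**

1. Assuming $B(n)$, extend operators from dimension $\leq n$ to arbitrary dimension, in degrees $\leq n$ and weights $\geq -n$.
2. Extend them further to all degrees.
3. Show that operators in dimension $\leq n$ are subject to no constraint on $H_n(X)$ beyond commuting with correspondences.
4. Apply this to two linear sections of a variety, and spread out the resulting cycle.

**Step 1** reduces by resolution of singularities to a smooth projective variety. There $B(n)$ provides a correspondence to an $n$-fold which is injective on $H_n$. We view it as a multivalued morphism and sum over its branches. This treatment of transfers goes back to A. Suslin and V. Voevodsky [SV96, §6] and to Nori, and is worked out for Nori motives by D. Harrer [Har16, Chapter 4].

**Step 2** combines Nori's cellular complexes, as in [HM17], [Har16] and [CG17], with M. Bondarko's weight structures [Bon10].

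**Step 3** uses weight structures again, together with the positivity argument of S. Kleiman [Kle68, §3].

**Step 4** uses the projective bundle structure of an incidence variety, as C. Voisin does in [Voi13].

## 0.4 Structure of the paper

Chapter 1 collects the definitions and the results that we quote. Chapter 2 carries out Steps 1 and 2, and Chapter 3 carries out Step 3. Chapter 4 contains Step 4, the main theorem and its consequences.

# Chapter 1. Review of Motives

We set up the language of operators and record what we need about Voevodsky's motives.

## 1.1 Notation and conventions

**Convention 1.1.1.** The field $k\subseteq\mathbb C$ is algebraically closed. A *variety* is a reduced quasi-projective $k$-scheme. A *pair* $(X,Y)$ is a variety with a closed subvariety. An *$n$-fold* is a smooth projective variety of pure dimension $n$, possibly disconnected.

Homology is singular homology of the complex points. Homology and Chow groups have rational coefficients unless stated otherwise. We omit Tate twists when using Poincaré duality.

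We use the following standard results.

- **Proper excision** [HM17, §2.1]. A proper map of pairs $(X',Y')\to(X,Y)$ which restricts to an isomorphism $X'\setminus Y'\cong X\setminus Y$ is an isomorphism on homology.
- **Jouanolou's trick.** Every variety is the base of an affine-space bundle whose total space is affine.
- **Basic Lemma** [Nor02], [HM17, §2.5]. Let $X$ be affine of dimension $\leq m$. Every closed subset of dimension $<m$ lies in a closed subset $Z$ of dimension $<m$ with $H_j(X,Z)=0$ for $j\neq m$.
- **Weights** [Del71, 3.2.17], [Del74, 8.2.5]. If $U$ is smooth with smooth compactification $P$, then $H_n(U)$ has weights $\leq -n$, and the kernel of $H_n(U)\to H_n(P)$ is $W_{-n-1}$. If $X$ is projective, then $H_n(X,Y)$ has weights $\geq -n$, and $W_{-n}H_n(X)$ is the image of $H_n$ of a resolution.

## 1.2 Diagram categories and operators

**Definition 1.2.1.** The quiver $D$ has as vertices the triples $(X,Y,i)$, with $(X,Y)$ a pair and $i\geq0$. Its edges are

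- $f_*\colon(X,Y,i)\to(X',Y',i)$, for each morphism $f$ of pairs;
- $\partial\colon(X,Y,i)\to(Y,Z,i-1)$, for each chain $X\supseteq Y\supseteq Z$ of closed subvarieties.

The full subquiver $D'_n$ is given by $i\leq n$. The full subquiver $D''_n$ is given by $i\leq n$ and $\dim X\leq n$. Homology is a representation of $D''_n\subseteq D'_n\subseteq D$, and $\mathcal M''_n$, $\mathcal M'_n$, $\mathcal M^{\mathrm{eff}}$ are the diagram categories.

We recall their construction [HM17, Chapter 7]. Let $H$ be a representation of a quiver $Q$ in finite-dimensional $\mathbb Q$-vector spaces. For a full subquiver $F$ with finitely many vertices, consider the finite-dimensional modules over $\operatorname{End}(H|_F)$. The diagram category is the 2-colimit of these module categories. Each of its objects is a subquotient of a finite sum of objects $H(v)$.

An *operator on $Q$* is a family of $\mathbb C$-linear endomorphisms of the spaces $H(v)_{\mathbb C}$ which commutes with all edges. The operators form the algebra
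$$E(Q)=\varprojlim_F\ \operatorname{End}(H|_F)\otimes\mathbb C .$$
It acts on $N_{\mathbb C}$ for every object $N$ of the diagram category.

**Lemma 1.2.2.** *Let $N$ be such an object.*

*(a) For all sufficiently large finite $F$, the algebras $E(Q)$ and $E(F)$ have the same image in $\operatorname{End}(N_{\mathbb C})$.*

*(b) A rational subspace $N'\subseteq N$ is a subobject if and only if $N'_{\mathbb C}$ is stable under $E(Q)$.*

*Proof.* In a filtered inverse system of finite-dimensional vector spaces, the images in any given term stabilize, and the limit surjects onto the stable image. This gives (a). By construction, $N'$ is a subobject if and only if it is stable under $\operatorname{End}(H|_F)$ for some $F$. So (b) follows from (a). □

**Definition 1.2.3.** Let $\Phi$ be a faithful exact functor, and let $\mathcal N$ be a full subcategory of its source, stable under finite sums and subquotients. We call $\Phi$ an *embedding on $\mathcal N$* if, for all $N\in\mathcal N$, every subobject of $\Phi(N)$ comes from a subobject of $N$.

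Applying this to graphs of morphisms shows that an embedding is fully faithful. So the definition agrees with the one in the introduction.

**Definition 1.2.4.** All edges of $D$ are morphisms of mixed Hodge structures. Hence they respect Deligne's bigrading $I^{p,q}$ [Del71, 1.2.11]. We let $e_n\in E(D)$ be the projector onto $\bigoplus_{p+q\geq-n}I^{p,q}$ along $W_{-n-1}$.

A motive has *weights $\geq-n$* if $e_n$ acts on it as the identity, or equivalently if its Hodge realization has these weights. We let $\mathcal P_n\subseteq\mathcal M''_n$ be the full subcategory of subquotients of the $H_n(X)$, for $X$ an $n$-fold.

## 1.3 Correspondences

A *correspondence* from $P$ to $S$, both smooth and projective, is an element of $\mathrm{CH}_{\dim P}(P\times S)$. This is understood separately on each component of $P$. It induces maps $H_n(P)\to H_n(S)$.

Every correspondence is a linear combination of classes of integral subvarieties which are finite and surjective over a component of $P$. This is part of the duality theorem [FV00, Theorem 7.1].

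**Definition 1.3.1.** The statement $B(n)$ is the following. Let $P$ be smooth, projective and connected of dimension $d\geq n$, with an ample class $L$. Then the inverse
$$\Lambda\colon H^{2d-n}(P)\to H^n(P)$$
of the hard Lefschetz isomorphism $L^{d-n}$ is induced by an element of $\mathrm{CH}^n(P\times P)$.

The statement $B(0)$ is trivial, and $B(1)$ follows from the Lefschetz theorem on $(1,1)$-classes. The conjunction of all $B(n)$ is the Lefschetz standard conjecture [Kle68, §2].

## 1.4 Voevodsky motives and weights

Consider complexes of presheaves of $\mathbb Q$-vector spaces on affine varieties, graded homologically and bounded below. Let $\mathrm{DM}^{\mathrm{eff}}$ be their derived category, localized at the $h$-local equivalences and at $\mathbb A^1$. It is Voevodsky's category of effective motivic complexes with rational coefficients [Voe00, Theorem 4.1.12].

A pair has a motive $M(X,Y)$, and the edges of $D$ are morphisms between the objects $M(X,Y)[-i]$. We quote four facts.

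**(V1)** A complex in degrees $\geq0$ has a local replacement whose homology $h$-sheaves lie in degrees $\geq 0$. This is because the replacement is computed by the Suslin complex [Voe00, §3.2]. Motives whose local replacement has this property are called *connective*. They are stable under extensions and direct summands.

**(V2)** There are Gysin triangles, blow-up triangles and a projective bundle formula. For smooth projective $P$ and $S$, the group $\operatorname{Hom}(M(P),M(S)[j])$ vanishes for $j>0$. For $j=0$ it is the group of correspondences [Voe00, §§3.5, 4.1, 4.2].

**(V3)** Singular chains define homological functors $H_i$ on $\mathrm{DM}^{\mathrm{eff}}$. On geometric motives they carry natural mixed Hodge structures. These recover the usual ones on $H_i(X,Y)$, compatibly with the edges of $D$ and with correspondences. See [Hub00], [CG17] and [HM17, Chapters 6 and 10].

For $m\in\mathbb N\cup\{\infty\}$, let $\mathcal T^m$ be the thick subcategory generated by the motives of smooth projective varieties of dimension $\leq m$. By (V2) and [Bon10, Theorem 4.3.2, Proposition 5.2.2] it carries a bounded weight structure, which means the following.

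**(V4)** Let $\mathcal T^m_{\geq a}$ be generated under extensions and summands by the $M(P)[j]$ with $j\geq a$, and define $\mathcal T^m_{\leq a}$ likewise. Then $\operatorname{Hom}(\mathcal T^m_{\leq a},\mathcal T^m_{\geq a+1})=0$. Every object $M$ sits in a triangle
$$M_{\leq a}\to M\to M_{\geq a+1}$$
with outer terms in $\mathcal T^m_{\leq a}$ and $\mathcal T^m_{\geq a+1}$. The *heart* $\mathcal T^m_{\leq0}\cap\mathcal T^m_{\geq0}$ consists of the summands of the generators.

**Lemma 1.4.1.** *If $\dim X\leq m$, then $M(X,Y)\in\mathcal T^m$.*

*Proof.* It suffices to treat $Y=\emptyset$ and finite $m$. We use induction on $m$. The blow-up triangle of a resolution reduces us to smooth $X$.

Choose a smooth compactification and stratify its boundary by smooth varieties $Z$. By the Gysin triangles it suffices to treat $M(Z)(c)[2c]$, where $c\geq1$ is the codimension of $Z$. Here $M(Z)\in\mathcal T^{m-c}$ by induction. Finally $\mathcal T^{m-c}(c)\subseteq\mathcal T^m$, since $M(P)(c)[2c]$ is a summand of $M(P\times\mathbb P^c)$. □

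The next lemma is a variant of Bondarko's description of pure functors [Bon21].

**Lemma 1.4.2.** *Let $G$ be a homological functor from $\mathcal T^m$ to vector spaces which vanishes on $\mathcal T^m_{\leq-1}$.*

*(a) The maps $G(M)\to G(M_{\geq0})$ are injective. Every natural endomorphism of $G$ on $\mathcal T^m_{\geq0}$ extends to $\mathcal T^m$.*

*(b) If $G$ also vanishes on $\mathcal T^m_{\geq1}$, then every natural endomorphism of $G$ on the heart extends to $\mathcal T^m$.*

*Proof.* (a) The triangle of (V4) gives an exact sequence
$$0\to G(M)\to G(M_{\geq0})\to G(M_{\leq-1}[1]).$$
For the same reason the last term injects into $G(N)$, where $N=(M_{\leq-1}[1])_{\geq0}$. So $G(M)$ is the kernel of $G$ applied to a morphism $M_{\geq0}\to N$ in $\mathcal T^m_{\geq0}$. The given endomorphism therefore restricts to $G(M)$.

Let $M\to M'$ be a morphism. The composite $M\to M'_{\geq0}$ vanishes on $M_{\leq-1}$, so it factors through $M_{\geq0}$. This proves naturality and independence of the choices.

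(b) By (a) it suffices to extend to $\mathcal T^m_{\geq0}$. For $M\in\mathcal T^m_{\geq0}$, the objects $P=M_{\leq0}$ and $P'=(M_{\geq1}[-1])_{\leq0}$ lie in the heart, and
$$G(P')\to G(P)\to G(M)\to0$$
is exact. So the endomorphism descends to $G(M)$. A morphism $M\to M'$ lifts to $M_{\leq0}\to M'_{\leq0}$, which proves naturality. □

# Chapter 2. Yoga of Operators

Fix $n$. The goal of this chapter is Theorem 2.4.3, which extends operators from $D''_n$ to $D$ in weights $\geq-n$. We first remove the bound on the dimension and then the bound on the degree. Homology has complex coefficients throughout the chapter.

## 2.1 Homology supported in small dimension

**Lemma 2.1.1.** *Every class in $H_i(X,Y)$ comes from $H_i(X',X'\cap Y)$ for some closed $X'\subseteq X$ of dimension $\leq i$.*

*Proof.* By Jouanolou's trick we may assume that $X$ is affine, since taking the closure of an image does not raise the dimension. We use induction on $d=\dim X$.

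By excision we may replace $X$ by the closure of $X\setminus Y$, so that $\dim Y<d$. If $d\leq i$ there is nothing to prove. Otherwise the Basic Lemma gives $Z\supseteq Y$ of dimension $<d$ with $H_i(X,Z)=0$. Then $H_i(Z,Y)\to H_i(X,Y)$ is surjective, and induction applies. □

**Definition 2.1.2.** For $i\leq n$ put
$$\widetilde H_i(X,Y)=\varinjlim_{X'}H_i(X',X'\cap Y),$$
where $X'$ runs over the closed subvarieties of $X$ of dimension $\leq n$. Let $c\colon\widetilde H_i\to H_i$ be the natural map. Let $K(X,Y)$ be its kernel in degree $n$.

The groups $\widetilde H_i$ form a representation of $D'_n$. They fit into long exact sequences in degrees $\leq n$, because filtered colimits are exact. Every operator on $D''_n$ acts on them, commuting with all edges. If $\dim X\leq n$, then $c$ is bijective.

**Lemma 2.1.3.** *The map $c$ is surjective for $i\leq n$ and bijective for $i<n$.*

*Proof.* Surjectivity is Lemma 2.1.1. Let $i<n$, and suppose that
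$$\gamma\in H_i(X',X'\cap Y)=H_i(X'\cup Y,Y)$$
vanishes in $H_i(X,Y)$. Then $\gamma$ is the boundary of a class in $H_{i+1}(X,X'\cup Y)$. By Lemma 2.1.1 this class is supported on a closed subvariety $X''\supseteq X'$ of dimension $\leq n$. Hence $\gamma$ vanishes in $H_i(X'',X''\cap Y)$. □

**Proposition 2.1.4.** *The space $K(X,Y)$ is spanned by the images of the spaces $K(U)$, for morphisms $U\to X$ from smooth varieties.*

*Proof.* We first show that $K(X)\to K(X,Y)$ is surjective. Let $\gamma\in K(X,Y)$. Its boundary vanishes in $\widetilde H_{n-1}(Y)=H_{n-1}(Y)$, so $\gamma$ lifts to some $\gamma_1\in\widetilde H_n(X)$. The class $c(\gamma_1)$ comes from $H_n(Y)$, hence from an element of $\widetilde H_n(Y)$. Subtracting this element from $\gamma_1$ gives a lift in $K(X)$.

Now choose a resolution $\pi\colon X_1\to X$ which is an isomorphism outside a closed subset $Z$ with $\dim Z<\dim X$. Put $E=\pi^{-1}(Z)$. By induction on the dimension it suffices to show that
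$$K(X_1)\oplus K(Z)\to K(X)$$
is surjective.

Apply proper excision to each closed subvariety of $X_1$ of dimension $\leq n$ and its image. These images are cofinal in Definition 2.1.2. We obtain $\widetilde H_n(X_1,E)\cong\widetilde H_n(X,Z)$, and therefore $K(X_1,E)\cong K(X,Z)$.

Let $\gamma\in K(X)$. By the first paragraph, its image in $K(X,Z)$ comes from some $a\in K(X_1)$. So $\gamma-\pi_*a$ comes from some $b\in\widetilde H_n(Z)$, and $c(b)$ vanishes in $H_n(X)$. Thus $c(b)=\pi_*\partial\beta$ for a class
$$\beta\in H_{n+1}(X_1,E)\cong H_{n+1}(X,Z).$$
Choose $\epsilon\in\widetilde H_n(E)$ with $c(\epsilon)=\partial\beta$. Then $b-\pi_*\epsilon$ lies in $K(Z)$, and the image of $\epsilon$ in $\widetilde H_n(X_1)$ lies in $K(X_1)$. The equality
$$\gamma=\pi_*(a+\epsilon)+(b-\pi_*\epsilon)$$
finishes the proof. □

## 2.2 Correspondences as multivalued morphisms

**Proposition 2.2.1.** *Let $u$ be a correspondence from $P$ to $S$, where $\dim S\leq n$. Let $X\subseteq P$ be closed of dimension $\leq n$. Then the composite*
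$$\varphi\colon H_n(X)\to H_n(P)\xrightarrow{u_*}H_n(S)$$
*commutes with all operators on $D''_n$.*

*Proof.* We may assume that $P$ is connected and that $u$ is the class of an integral subvariety $\Gamma$, finite of degree $m$ over $P$.

Let $q\colon P'\to P$ be the normalization of $P$ in a Galois closure of $k(\Gamma)/k(P)$, with Galois group $G$. Then $P=P'/G$. The $m$ embeddings of $k(\Gamma)$ give morphisms $P'\to\Gamma$, and hence morphisms $f_1,\dots,f_m\colon P'\to S$. We claim that
$$u_*q_*=\sum_{j=1}^m f_{j*}\quad\text{on }H_n(P').\tag{2.1}$$

Let $P''\to P'$ be a resolution. The pullback of $\Gamma$ to $P''\times S$ is finite over $P''$. As a cycle it is therefore determined by its generic fibre, so it is the sum of the graphs of the $f_j$. Thus (2.1) holds on the image of $H_n(P'')$, which is $W_{-n}H_n(P')$. The difference of the two sides is a morphism of mixed Hodge structures whose target is pure of weight $-n$. By strictness it vanishes.

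Put $X'=q^{-1}(X)$. It has dimension $\leq n$, and $X(\mathbb C)=X'(\mathbb C)/G$. Hence $q_*\colon H_n(X')\to H_n(X)$ is surjective. By (2.1), the map $\varphi q_*$ is a sum of edges of $D''_n$. For an operator $g$ this gives
$$g\varphi q_*=\varphi q_*g=\varphi gq_*,$$
and so $g\varphi=\varphi g$. □

## 2.3 Removing the bound on the dimension

**Proposition 2.3.1.** *Assume $B(n)$. For every operator $g$ on $D''_n$, the operator $h=e_nge_n$ extends to $D'_n$.*

*Proof.* By Lemma 2.1.3 we have to show that $h$ preserves each $K(X,Y)$. By Proposition 2.1.4 it suffices to treat $K(U)$ for $U$ smooth and connected.

Let $\gamma\in K(U)$, and let $P$ be a smooth projective compactification of $U$. The class $c(h\gamma)$ lies in the image of $e_n$, on which $H_n(U)\to H_n(P)$ is injective. So we may replace $U$ by $P$. We may also assume $d=\dim P>n$, since otherwise $K(P)=0$.

Let $S\subseteq P$ be a smooth linear section of dimension $n$. Restrict the cycle given by $B(n)$ to $P\times S$. This is a correspondence $u$ inducing
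$$H_n(P)=H^{2d-n}(P)\xrightarrow{\Lambda}H^n(P)\to H^n(S)=H_n(S).$$
By the weak Lefschetz theorem $u_*$ is injective. So $K(P)$ is the kernel of $u_*c\colon\widetilde H_n(P)\to H_n(S)$. This map commutes with $h$ by Proposition 2.2.1. □

## 2.4 Removing the bound on the degree

**Lemma 2.4.1.** *An operator $h$ on $D'_n$ induces a natural endomorphism of $H_n$ on connective motives. For an affine pair and $i\leq n$, its value on $M(X,Y)[n-i]$ is the given endomorphism of $H_i(X,Y)$.*

*Proof.* Let $\mathcal K$ be the category of complexes $\cdots\to A_1\to A_0$ whose terms are direct sums of presheaves $\mathbb Q[X]$ with $X$ affine. Its morphisms are the chain maps. We first define the endomorphism on $\mathcal K$. Each object is a filtered union of subcomplexes with finitely many summands, so we may restrict to those.

A *cellular filtration* of an affine variety $X$ is a finite exhaustive filtration by closed subsets $X^{(i)}$ of dimension $\leq i$, such that $H_*(X^{(i)},X^{(i-1)})$ is concentrated in degree $i$. By the Basic Lemma there is one containing any prescribed closed subsets of the respective dimensions.

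The groups $C_i(X)=H_i(X^{(i)},X^{(i-1)})$ form a complex. Consider also the complex of those singular $i$-chains which lie in $X^{(i)}$ and have boundary in $X^{(i-1)}$. As for CW complexes, it maps quasi-isomorphically to both $C_*(X)$ and the singular complex of $X$. These maps are natural for filtered morphisms.

Given $A\in\mathcal K$, choose cellular filtrations on the summands of $A_j$, by descending induction on $j$, so that all morphisms occurring in the differential are filtered (cf. [Har16, Lemma 4.3.9]). Then the double complex $C_i(A_j)$ computes $H_*(A)$.

The operator $h$ acts on the terms with $i\leq n$, commuting with both differentials. Since $j\geq0$, these are all the terms of total degree $\leq n+1$ except $C_{n+1}(A_0)$. The image of that term is the kernel of
$$H_n(A_0^{(n)},A_0^{(n-1)})\to H_n(A_0^{(n+1)},A_0^{(n-1)}).$$
This map is a sum of edges of $D'_n$, so its kernel is stable under $h$. Hence $h$ acts on $H_n(A)$.

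For a chain map, choose the filtrations on the target large enough to make it filtered. This proves naturality, and applied to the identity it proves independence of the choices.

Now let $A$ be the complex $\mathbb Q[Y]\to\mathbb Q[X]$ in degrees $n-i+1$ and $n-i$. The group $H_i(X^{(i)},Y^{(i-1)})$ surjects onto $H_i(X,Y)$. The cellular cycle representing one of its classes is its image in $C_i(X)\oplus C_{i-1}(Y)$ under two edges of $D'_n$, up to sign. So the two actions of $h$ on $H_i(X,Y)$ agree.

It remains to pass from $\mathcal K$ to connective motives. Let $R$ be a local complex representing a connective motive, and let $\tau_{\geq0}R\subseteq R$ be its truncation as a complex of presheaves. By (V1) this inclusion is an $h$-local equivalence. The presheaves $\mathbb Q[X]$ are projective generators, so there is a surjective quasi-isomorphism $A''\to\tau_{\geq0}R$ with $A''\in\mathcal K$. In particular every connective motive comes from $\mathcal K$.

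Let $A,A'\in\mathcal K$, and take for $R$ a local replacement of $A'$. A morphism $A\to A'$ in $\mathrm{DM}^{\mathrm{eff}}$ is represented by a chain map $A\to R$. This map and $A'\to R$ both lift to $A''$. So the morphism is given by chain maps $A\to A''\leftarrow A'$, the second of which is an isomorphism of motives. It therefore commutes with $h$. □

**Proposition 2.4.2.** *For every operator $h$ on $D'_n$, the operator $e_nh$ extends to $D$.*

*Proof.* Consider the homological functor
$$G(M)=H_n(M)/W_{-n-1}$$
on $\mathcal T^\infty$. For smooth projective $P$, the group $H_n(M(P)[j])$ is pure of weight $j-n$. So $G$ vanishes on $\mathcal T^\infty_{\leq-1}$ and equals $H_n$ on $\mathcal T^\infty_{\geq0}$. The objects of $\mathcal T^\infty_{\geq0}$ are connective. Lemmas 2.4.1 and 1.4.2 (a) therefore give a natural endomorphism $\hat h$ of $G$.

For a vertex $(X,Y,i)$ of $D$ put $M=M(X,Y)[n-i]$. Identify $G(M)$ with the image of $e_n$ in $H_i(X,Y)$. The maps $\hat he_n$ then form an operator on $D$.

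We check that it equals $e_nh$ on $D'_n$. By Jouanolou's trick we may assume $X$ affine. Then $M\to M_{\geq0}$ is a morphism of connective motives, so $H_n(M)\to H_n(M_{\geq0})$ commutes with $h$. This map factors through the injection $G(M)\to H_n(M_{\geq0})$. Hence the projection $H_n(M)\to G(M)$ intertwines $h$ and $\hat h$, as required. □

**Theorem 2.4.3.** *Assume $B(n)$. For every operator $g$ on $D''_n$, the operator $e_nge_n$ extends to $D$. Consequently $\mathcal M''_n\to\mathcal M^{\mathrm{eff}}$ is an embedding on the motives of weights $\geq-n$.*

*Proof.* The first statement combines Propositions 2.3.1 and 2.4.2. Let $N\in\mathcal M''_n$ have weights $\geq-n$, and let $N'$ be a subobject of its image in $\mathcal M^{\mathrm{eff}}$. Then $N'_{\mathbb C}$ is stable under $e_nge_n$, which acts on $N_{\mathbb C}$ as $g$. We conclude by Lemma 1.2.2 (b). □

# Chapter 3. Pure Motives of Bounded Dimension

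We now construct enough operators on $D''_n$ to determine the category $\mathcal P_n$. Homology has rational coefficients again.

## 3.1 Constructing operators

**Definition 3.1.1.** Let $Q_n$ be the quiver of smooth projective varieties of dimension $\leq n$, with the correspondences as edges. We equip it with the representation $H_n$.

**Proposition 3.1.2.** *Restriction defines a surjection $E(D''_n)\to E(Q_n)$.*

*Proof.* The map is well defined by Proposition 2.2.1 with $X=P$.

Let $g\in E(Q_n)$. The homological functor
$$G(M)=\operatorname{Gr}^W_{-n}H_n(M)_{\mathbb C}$$
on $\mathcal T^n$ vanishes on $M(P)[j]$ for all $j\neq0$. By (V2), $g$ is a natural endomorphism of $G$ on the heart. It extends to $\mathcal T^n$ by Lemma 1.4.2 (b).

Let $(X,Y,i)$ be a vertex of $D''_n$. By Lemma 1.4.1 we obtain an endomorphism of
$$G(M(X,Y)[n-i])\cong\bigoplus_{p+q=-n}I^{p,q}H_i(X,Y).$$
Extend it by zero on the other summands of Deligne's bigrading. The edges of $D''_n$ come from morphisms in $\mathcal T^n$ and respect the bigrading. So this is an operator on $D''_n$, and it restricts to $g$. □

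## 3.2 Comparison with homological motives

For an $n$-fold $X$, let $\mathcal A(X)\subseteq\operatorname{End}(H_n(X))$ be the algebra of maps induced by correspondences. Let $\mathcal A(X)'$ be its commutant.

We identify $H_n(X)$ with $H^n(X)$. Since $X$ has pure dimension $n$, the transpose of a correspondence is again one. So $\mathcal A(X)$ is stable under the adjoint $a\mapsto a^t$ for the cup product.

**Lemma 3.2.1.** *If $B(j)$ holds for $j\leq n-2$, then $\mathcal A(X)$ is semisimple.*

*Proof.* Fix an ample class $L$. Write the Lefschetz decomposition as
$$H^n(X)=\bigoplus_{t\geq0}L^tH^{n-2t}_{\mathrm{prim}}.$$
For $1\leq r\leq n/2$, the composite
$$H^n\xrightarrow{L^r}H^{n+2r}\xrightarrow{(L^{2r})^{-1}}H^{n-2r}\xrightarrow{L^r}H^n$$
is the projector onto the summands with $t\geq r$. It lies in $\mathcal A(X)$ by $B(n-2r)$. Hence $\mathcal A(X)$ contains the involution $s$ which acts as $(-1)^t$ on the $t$-th summand.

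By the Hodge–Riemann relations, $(x,y)\mapsto\int_Xx\cup sy$ is a polarization up to a global sign. The adjoint of $a$ for this form is $a^*=sa^ts$, which again lies in $\mathcal A(X)$. Elements of $\mathcal A(X)$ are morphisms of Hodge structures, so $\operatorname{tr}(aa^*)>0$ for $a\neq0$. If $a$ lies in the radical, then $aa^*$ is nilpotent, and so $a=0$. □

**Theorem 3.2.2.** *Assume $B(j)$ for $j\leq n-2$. Let $X$ and $X'$ be $n$-folds.*

*(a) The image of $E(D''_n)$ in $\operatorname{End}(H_n(X)_{\mathbb C})$ is $\mathcal A(X)'_{\mathbb C}$.*

*(b) The subobjects of $H_n(X)$ in $\mathcal M''_n$ are the images of the idempotents of $\mathcal A(X)$.*

*(c) The morphisms $H_n(X)\to H_n(X')$ in $\mathcal M''_n$ are the maps induced by correspondences.*

*In particular $\mathcal P_n$ is semisimple.*

*Proof.* (a) By Proposition 3.1.2 we may replace $D''_n$ by $Q_n$. The image is then clearly contained in $\mathcal A(X)'_{\mathbb C}$. By Lemma 1.2.2 (a) it suffices to show that $E(F)$ surjects onto $\mathcal A(X)'_{\mathbb C}$, for every finite full subquiver $F\subseteq Q_n$ containing $X$.

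A connected variety $P$ of dimension $n-c$ is a retract of $P\times\mathbb P^c$. So there is an $n$-fold $Y$, containing $X$ as a union of components, of which every vertex of $F$ is a retract by correspondences. Each element of $\mathcal A(Y)'_{\mathbb C}$ then defines an operator on $F$.

By Lemma 3.2.1 we can write
$$H_n(Y)_{\mathbb C}=\bigoplus_\tau S_\tau\otimes N_\tau,\qquad \mathcal A(Y)_{\mathbb C}=\prod_\tau\operatorname{End}(S_\tau),\qquad \mathcal A(Y)'_{\mathbb C}=\prod_\tau\operatorname{End}(N_\tau).$$
Let $\varepsilon\in\mathcal A(Y)$ be the projector onto $H_n(X)$ along the other components. Then $\mathcal A(X)=\varepsilon\mathcal A(Y)\varepsilon$. Its commutant on $\bigoplus_\tau\varepsilon S_\tau\otimes N_\tau$ is the product of the $\operatorname{End}(N_\tau)$ with $\varepsilon S_\tau\neq0$. Hence $\mathcal A(Y)'_{\mathbb C}\to\mathcal A(X)'_{\mathbb C}$ is surjective.

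(b) By (a) and Lemma 1.2.2 (b), the subobjects are the $\mathcal A(X)'$-submodules. The algebra $\mathcal A(X)'$ is semisimple, so each submodule is the image of a projector commuting with it. By the double commutant theorem, such a projector lies in $\mathcal A(X)$.

(c) A linear map is a morphism if and only if its graph is a subobject, that is, if and only if it commutes with all operators. Now apply (a) and the double commutant theorem to $X\sqcup X'$. □

# Chapter 4. Comparison between the Categories

Theorem 3.2.2 produces cycles only on products of two $n$-folds. We first show that over $\mathbb C$ this suffices to produce cycles on larger varieties.

## 4.1 Spreading out cycles

**Convention 4.1.1.** In this section $k=\mathbb C$ and $n\geq1$. Let $P\subseteq\mathbb P^N$ be smooth and connected of dimension $n+c$, with $c\geq1$. Put $T=(\check{\mathbb P}^N)^{2c}$.

For $t\in T$, let $S_t$ and $S'_t$ be the intersections of $P$ with the first $c$ and with the last $c$ hyperplanes. Let $U\subseteq T$ be the dense open subset where both are transversal intersections, hence $n$-folds.

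**Proposition 4.1.2.** *Let $\lambda\in H^n(P)\otimes H^n(P)$. Suppose that for every $t\in U(\mathbb C)$ its restriction $\lambda_t$ is the $(n,n)$-Künneth component of the class of some $z_t\in\mathrm{CH}^n(S_t\times S'_t)$. Then $\lambda$ is the $(n,n)$-component of the class of an element of $\mathrm{CH}^n(P\times P)$.*

*Proof.* Consider the incidence variety
$$I=\{(x,x',t)\in P\times P\times T\mid x\in S_t,\ x'\in S'_t\}.$$
It is smooth and projective over $U$.

Let $k_0\subseteq\mathbb C$ be a countable algebraically closed field over which $P$ is defined. Choose $t\in U(\mathbb C)$ generic over $k_0$. The cycle $z_t$ is defined over a finitely generated extension of $k_0(t)$. So there are a smooth connected variety $U'$, a dominant morphism $U'\to U$, and a cycle on $I\times_TU'$ with components flat over $U'$, which has $z_t$ as one of its fibres.

The $(n,n)$-components of the fibres of this cycle form a flat section of a local system on $U'$. The same is true of the restrictions of $\lambda$. The two sections agree at one point, hence everywhere.

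Choose a subvariety of $U'$ which is finite and étale over a dense open $U_0\subseteq U$. Restrict the cycle to it, push forward, and divide by the degree. Taking the closure gives $z\in\mathrm{CH}^n(I)$ whose restriction to the fibre over each $t\in U_0$ has $(n,n)$-component $\lambda_t$.

The projection $p\colon I\to P\times P$ is a fibre product of $2c$ projective bundles. Their tautological classes are the pullbacks $h_1,\dots,h_{2c}$ of the hyperplane classes of $T$. By the projective bundle formula,
$$z=p^*z_0+\sum_jh_j\cdot y_j$$
for some $z_0\in\mathrm{CH}^n(P\times P)$ and $y_j\in\mathrm{CH}^{n-1}(I)$.

The $h_j$ vanish on the fibres of $I\to T$. So the $(n,n)$-component of $z_0$ restricts to $\lambda_t$ for $t\in U_0$. By the weak Lefschetz theorem, restriction is injective on $H^n(P)\otimes H^n(P)$. Hence this component is $\lambda$. □

## 4.2 Proof of the main theorem

**Theorem 4.2.1.** *Let $k=\mathbb C$ and assume $B(j)$ for $j\leq n-2$. The following are equivalent:*

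*(a) $B(n)$ holds.*

*(b) The functor $\mathcal M''_n\to\mathcal M^{\mathrm{eff}}$ is an embedding on the motives of weights $\geq -n$.*

*(c) The functor $\mathcal M''_n\to\mathcal M'_n$ is an embedding on $\mathcal P_n$.*

*Proof.* Theorem 2.4.3 shows that (a) implies (b). A subobject in $\mathcal M'_n$ remains one in $\mathcal M^{\mathrm{eff}}$, so (b) implies (c).

Assume (c). We may suppose $n\geq1$. For varieties of dimension $n$, the diagonal proves $B(n)$. So let $P$ be as in Convention 4.1.1. After replacing $L$ by a multiple, we may assume that it is the hyperplane class. Let $\lambda\in H^n(P)\otimes H^n(P)$ be the class inducing $\Lambda=(L^c)^{-1}$.

Fix $t\in U(\mathbb C)$. Put $X=S_t\sqcup S'_t$, and let $\rho\colon X\to P$ be the natural map. Since $(P,\emptyset,n)$ is a vertex of $D'_n$, the space
$$V=\ker\big(\rho_*\colon H_n(X)\to H_n(P)\big)$$
is a subobject in $\mathcal M'_n$. By (c) it is a subobject in $\mathcal M''_n$. By Theorem 3.2.2 (b) it is the image of some $a\in\mathcal A(X)$. Its orthogonal space for the cup product is
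$$V^\perp=\ker(a^t)=\operatorname{im}(\rho^*).$$
So both $V$ and $V^\perp$ are stable under $\mathcal A(X)'$.

We have $\rho_*\rho^*=2L^c$. Hence $\tfrac12\rho^*\Lambda\rho_*$ is the projector onto $V^\perp$ along $V$. It commutes with $\mathcal A(X)'$, so it lies in $\mathcal A(X)$.

Its block $H^n(S_t)\to H^n(S'_t)$ is the map induced by $\tfrac12\lambda_t$. The map which a class in $H^{2n}(S_t\times S'_t)$ induces in degree $n$ determines its $(n,n)$-component. So $\lambda_t$ is the $(n,n)$-component of an algebraic class. This holds for all $t$, and Proposition 4.1.2 gives a cycle on $P\times P$ inducing $\Lambda$. □

**Corollary 4.2.2.** *Over $\mathbb C$, the Lefschetz standard conjecture holds if and only if, for every $n$, the functor $\mathcal M''_n\to\mathcal M^{\mathrm{eff}}$ is an embedding on the motives of weights $\geq-n$.*

*Proof.* Apply Theorem 4.2.1 inductively. □

## 4.3 Consequences

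Let $\mathcal M$ be obtained from $\mathcal M^{\mathrm{eff}}$ by inverting the Tate motive. For this target, fullness alone is already equivalent to the standard conjecture.

**Corollary 4.3.1.** *Over $\mathbb C$, the Lefschetz standard conjecture holds if and only if $\mathcal P_n\to\mathcal M$ is full for every $n$.*

*Proof.* The pure objects of $\mathcal M$ form André's category, which is semisimple ([Ara13], [HM17, §10.2]). Under the conjecture its morphisms are algebraic [And96]. Then the functor is full by Theorem 3.2.2.

Conversely, suppose that it is full. Every subobject of $H_n(X)$ in $\mathcal M$ is the image of an endomorphism, so it comes from $\mathcal P_n$. Thus condition (c) of Theorem 4.2.1 holds for all $n$, and we conclude by induction. □

**Corollary 4.3.2.** *The Hodge conjecture holds if and only if, over $\mathbb C$, the Hodge realization is full on $\mathcal P_n$ for every $n$.*

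*Proof.* The Hodge conjecture implies all $B(n)$, and then fullness follows from Theorem 3.2.2.

Conversely, assume fullness. Polarizable Hodge structures are semisimple, so all $B(n)$ follow as in the previous proof. Let $\alpha$ be a Hodge class of codimension $r$ on a connected smooth projective variety $X$ of dimension $d$.

We may assume $d=2r$. Indeed, if $2r>d$ we pull $\alpha$ back to $X\times\mathbb P^{2r-d}$. If $2r<d$ we push it forward to $X\times\mathbb P^{d-2r}$ along a fibre. Neither operation affects algebraicity.

Now $\alpha$ defines a morphism of Hodge structures $H_d(\mathbb P^d)\to H_d(X)$. By fullness and Theorem 3.2.2 (c) it is induced by a correspondence. So $\alpha$ is the image of a linear subspace under a correspondence, and is algebraic. □

**Definition 4.3.3.** For a full subquiver $Q\subseteq D$, the space $\widetilde{\mathbb P}(Q)$ of *formal periods* is the quotient of
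$$\bigoplus_{(X,Y,i)\in Q}H^i_{\mathrm{dR}}(X,Y)\otimes_{\mathbb Q}H_i(X,Y)$$
by the elements $\alpha^*\omega\otimes\gamma-\omega\otimes\alpha_*\gamma$, where $\alpha$ is an edge of $Q$.

These relations are functoriality and Stokes' formula. Vanishing in $\widetilde{\mathbb P}(D''_n)$ means that a relation can be derived from them in dimension and degree at most $n$.

**Theorem 4.3.4.**

*(a) Let $X$ be an $n$-fold with $n\leq3$. The kernel of*
$$H^n_{\mathrm{dR}}(X)\otimes H_n(X)\to\widetilde{\mathbb P}(D''_n)$$
*is spanned by the elements $u^*\omega\otimes\gamma-\omega\otimes u_*\gamma$, where $u$ is a self-correspondence of $X$.*

*(b) Let $n$ be arbitrary and assume $B(n)$. A combination of formal periods of projective pairs in $D''_n$ which vanishes in $\widetilde{\mathbb P}(D)$ already vanishes in $\widetilde{\mathbb P}(D''_n)$.*

*Proof.* The period pairing is perfect. So the linear forms on $\widetilde{\mathbb P}(Q)\otimes_k\mathbb C$ are exactly the maps
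$$\omega\otimes\gamma\mapsto\int_{g\gamma}\omega,\qquad g\in E(Q).$$

In (a), the annihilator of the kernel is therefore $\mathcal A(X)'_{\mathbb C}$, by Theorem 3.2.2 (a). This is also the annihilator of the given elements. So the two subspaces agree after extending scalars to $\mathbb C$, hence over $k$.

In (b), let $g\in E(D''_n)$. By Theorem 2.4.3 the operator $e_nge_n$ extends to $D$, so it annihilates the given combination. On projective pairs it agrees with $g$. Thus every linear form on $\widetilde{\mathbb P}(D''_n)\otimes_k\mathbb C$ annihilates the combination. □

**Corollary 4.3.5.** *Let $k=\overline{\mathbb Q}$ and $n\leq3$. Suppose that integration $\widetilde{\mathbb P}(D''_n)\to\mathbb C$ is injective. Let $X$ be an $n$-fold, and let $\varphi$ be an endomorphism of $H_n(X)$ whose dual preserves $H^n_{\mathrm{dR}}(X)$. Then $\varphi$ is induced by an algebraic correspondence.*

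*Proof.* The elements $\varphi^*\omega\otimes\gamma-\omega\otimes\varphi\gamma$ have integral zero, so they vanish in $\widetilde{\mathbb P}(D''_n)$. Hence $\varphi$ commutes with all operators on $D''_n$, and Theorem 3.2.2 applies. □
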